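\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{notation}[thm]{Notation}
\newtheorem{ex}[thm]{Example}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\G{{\mathbb G}}
\def\T{{\mathcal T}}
\def\cO{{\mathcal O}}
\def\cH{{\mathcal H}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cV{{\mathcal V}}
\def\cZ{{\mathcal Z}}
\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}
\def\fa{{\mathfrak a}}
\def\Mbar{\overline{M}_{0,n}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hilb}{Hilb}
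\DeclareMathOperator{\Gr}{Gr}

\addtocounter{section}{-1}

\title{On phylogenetic trees -- deformations and moduli of their models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}\ \ Buczy\'nska and Wi\'sniewski proved that the
binary symmetric models of 3-valent trees with $n$ leaves are
deformation equivalent Fano varieties, and they expected the general
deformation to be smooth. We determine the deformations of these
models. For every $n\geq 5$ the models are smooth points of the Hilbert
scheme, on a component of dimension $4^{n-1}-4$, and they cannot be
smoothed. The connected component of the K-moduli space of Fano
varieties which contains them is isomorphic to $\Mbar/S_n$.

\tableofcontents

\section{Introduction}

Phylogenetics attaches algebraic varieties to trees. For the simplest
model of evolution, the binary symmetric one, a 3-valent tree $\T$ with
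$n$ leaves gives a toric variety $X(\T)$ of dimension $2n-3$ in
$\P^{2^{n-1}-1}$. Buczy\'nska and Wi\'sniewski \cite{bw} showed that
$X(\T)$ is a Gorenstein terminal Fano variety with $K=\cO(-4)$ and that,
for fixed $n$, all these varieties lie in one connected component of the
Hilbert scheme. They asked about irreducibility and about the general
deformation, which they expected to be a smooth Fano variety.

Sturmfels and Xu \cite{sx} found an irreducible family which degenerates
to every $X(\T)$. Its members are the projective spectra of the Cox
rings of $\P^{n-3}$ blown up in $n$ points, studied before by Castravet
and Tevelev \cite{ct}. Manon \cite{manon} used conformal blocks to
extend this family over the moduli space $\Mbar$ of stable pointed
rational curves. In this way every stable curve $C$ has a model $X(C)$,
and the trees correspond to the most degenerate curves. These results
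construct deformations of $X(\T)$. They leave open whether there are any
others, in particular whether a second component, with smooth general
member, passes through $X(\T)$.

We prove that there is no such component, and we describe the whole
moduli space. For $n\geq 5$ and for {\em every} stable curve $C$ the
results are as follows.
\begin{enumerate}
\item The Hilbert scheme is smooth at $X(C)$, of dimension $4^{n-1}-4$,
and its only component through $X(C)$ is the one swept out by the family
of Sturmfels and Xu, \ref{hilbert}. Consequently no $X(C)$, and so no
$X(\T)$, is smoothable, \ref{not-smoothable}.
\item The variety $X(C)$ is K-polystable, \ref{polystable}.
\item The map $C\mapsto X(C)$ is an isomorphism of $\Mbar/S_n$ onto a
connected component of the K-moduli space of Fano varieties,
\ref{moduli}.
\end{enumerate}
The bound $n\geq 5$ in (1) and (3) is sharp, \ref{four-leaves}. The
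question of irreducibility has a positive answer for the K-semistable
part of the Hilbert scheme, \ref{irreducible}. About the other
irreducible components of the full Hilbert scheme we claim only that
they contain none of the models.

The first section recalls the varieties $X(C)$. Its content is
essentially known: the affine charts and the Fano property for smooth
$C$ are in \cite{ct}, the flat family is from \cite{manon}, and the
symmetries are the classical Hecke transformations of parabolic bundles.

In the second section we prove K-polystability. As usual for Fano
varieties with many symmetries, see e.g.~\cite{cs}, we look at a minimal
log canonical center of an invariant linear system. The new point,
\ref{no-invariant}, is that no invariant subvariety can play this role,
which we show by forgetting one marked point at a time.

The third section deals with deformations. We bound the tangent space of
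the Hilbert scheme by restricting to open sets with small complement, a
method which goes back to Schlessinger \cite{schlessinger}. For a smooth
curve two affine charts are enough, and a singular curve is cut at its
double points. The bound equals the dimension of the known family, so no
obstructions have to be computed. The appendix contains calculations
with determinants.

We mention three related works, which are not used below. Petracci
\cite{petracci} determined a component of the K-moduli of surfaces
starting from the deformations of a toric point. K-stability of moduli
of rank two bundles on curves is the subject of \cite{ranktwo}. A
Torelli theorem for the toric varieties of trivalent graphs is proved in
\cite{bgm}, compare the last statement of \ref{moduli}.

\subsection{Notation}

\renewcommand{\labelitemi}{$\circ$}
\begin{itemize}
\item We work over $\C$. We have $n\geq 3$, $[n]=\{1,\dots,n\}$ and
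$N=2^{n-1}$. A set is even if its cardinality is even, and $\triangle$
is the symmetric difference.
\item For $u_i=(x_i,y_i)\in\C^2$ we put $p_{ij}=x_iy_j-x_jy_i$. These
generate $\Pi_n=\C[u_1,\dots,u_n]^{SL_2}$, the ring of the affine cone
over $\Gr(2,n)$.
\item For a domain $R$ we write $\Der(R)=\Hom(\Omega_R,R)$ and
$T^1(R)=\Ext^1(\Omega_R,R)$. For a variety $U$ we write
$E^i(U)=\Ext^i(\Omega_U,\cO_U)$.
\item We use two facts on rational singularities. They pass to rings of
invariants of reductive groups \cite{boutot}. A positively graded normal
domain of positive dimension has rational singularities if and only if
this holds off the vertex and the ring is Cohen--Macaulay with negative
$a$-invariant \cite{watanabe}.
\end{itemize}

\section{Preliminaries: models of pointed curves.}

{\bf Summary:} A stable $n$-pointed rational curve $C$ defines a graded
ring $R(C)$ with one generator for each even subset of $[n]$. Its
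projective spectrum is a Fano variety. If the dual tree of $C$ is
3-valent then this variety is the model of the tree.

\subsection{Smooth curves.}

\begin{const}\label{smooth-ring}
Let $C$ be $\P^1$ with distinct marked points $z_1,\dots,z_n\in\C$. Take
$J\subset[n]$ and two intervals of integers $\mathbf a,\mathbf b$ with
$|\mathbf a|+|\mathbf b|=|J|$. By $D_J(\mathbf a;\mathbf b)$ we denote
the determinant with rows $(x_jz_j^a)_{j\in J}$ for $a\in\mathbf a$ and
$(y_jz_j^b)_{j\in J}$ for $b\in\mathbf b$. For $S\subset[n]$ with
$|S|=2k$ we set
$$\xi_S=\tau\cdot D_S([0,k-1];[0,k-1]),$$
where $\tau$ is a new variable. Thus $\xi_\emptyset=\tau$, and we write
$\xi_{ij}=\tau p_{ij}=-\xi_{ji}$.

Laplace expansion shows that $\xi_S\neq0$. The columns of the
determinant are the vectors $u_j\otimes(1,z_j)^{k-1}$ in
$\C^2\otimes S^{k-1}\C^2$. Hence $\xi_S\in\Pi_n[\tau]$, and a change of
coordinate on $\P^1$ multiplies $\xi_S$ by a nonzero constant. We may
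also allow $z_j=\infty$, replacing $(1,z_j)$ by $(0,1)$.

We define $R(C)\subset\Pi_n[\tau]$ to be the subalgebra generated by all
$\xi_S$. It has a multigrading $(m;\lambda_1,\dots,\lambda_n)$, where
the {\em degree} $m$ is the degree in $\tau$ and the {\em weight}
$\lambda_i$ is the degree in $u_i$. The sum of the weights is even. By
the Pl\"ucker relations
\begin{equation}\label{charts}
\begin{aligned}
R(C)[\xi_\emptyset^{-1}]&=\Pi_n[\tau^{\pm1}],\\
R(C)[(\xi_\emptyset\xi_{12})^{-1}]&=
\C[\xi_\emptyset^{\pm1},\xi_{12}^{\pm1},\xi_{1j},\xi_{2j}: j\geq 3],
\end{aligned}
\end{equation}
and the $2n-2$ variables in the second line are algebraically
independent.
\end{const}

Let $B\subset[n]$ be even. A {\em Hecke automorphism of type $B$} is an
automorphism $g$ of $R(C)$ such that $g(\xi_S)\in\C^*\xi_{S\triangle B}$
for all $S$. It replaces the weight $\lambda_i$ by $m-\lambda_i$ for
$i\in B$ and keeps the other weights. The next lemma is proved in the
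appendix.

\begin{lemma}\label{smooth-facts}
Let $C$ be a smooth $n$-pointed rational curve.
\begin{enumerate}
\item Hecke automorphisms of every type exist.
\item If $n$ is even then there are Hecke automorphisms $g$ and $h$, of
types $\{1,2\}$ and $\{1,3\}$, such that $gh(f)=(-1)^k hg(f)$ for every
$f$ of multidegree $(2k;k,\dots,k)$.
\item The multigraded algebra $R(C)$ determines the pointed curve $C$.
\item $R(C)$ is isomorphic to the ring of invariants of a linear action
of $\G_a^2$ on a polynomial ring. As a multigraded algebra it is the
algebra of $SL_2$ conformal blocks of $C$.
\end{enumerate}
\end{lemma}

\subsection{Stable curves and trees.}

\begin{notation}
Let $C$ be a stable $n$-pointed curve of genus 0. Its dual tree has an
inner vertex $v$ for each component $C_v$, an inner edge for each double
point, and a leaf for each marked point. We regard $C_v$ as a smooth
curve pointed by its $n_v\geq 3$ special points. A marked point lies
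{\em beyond} a special point $\alpha$ of $C_v$ if it equals $\alpha$ or
belongs to the part of $C$ attached to $C_v$ at $\alpha$.

The number of double points is denoted by $r$, so that
$\sum_v(n_v-3)=n-3-r$. A {\em cherry} is a component whose special
points are two marked points and one double point. The number of
cherries is denoted by $c$.
\end{notation}

\begin{const}\label{stable-ring}
Let $P=\bigotimes_vR(C_v)$. By \ref{smooth-facts}.4 it is the ring of
invariants of a unipotent group acting on a polynomial ring, so it is
factorial. Let $R(C)\subset P$ be spanned by the tensors of
multihomogeneous elements which all have the same degree $m$ and which
have the same weight $\lambda_e$ on the two branches of each double
point $e$. Then $R(C)=P^H$ for an action of $H=(\C^*)^{2r}$. The
{\em model} of $C$ is $X(C)=\Proj R(C)$.

The ring $R(C)$ is graded by the lattice $\Lambda_C$ of integer vectors
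$(m;(\lambda_e))$, with $e$ running over all edges of the dual tree,
such that the weights around each inner vertex have even sum. The torus
$T_C=\Hom(\Lambda_C,\C^*)$ has dimension $1+n+r$.

For even $S\subset[n]$ let $S_v$ be the set of those special points of
$C_v$ beyond which there is an odd number of points of $S$. It is even,
and we put $\xi_S=\bigotimes_v\xi_{S_v}\in R(C)$.
\end{const}

\begin{lemma}\label{generators}
The ring $R(C)$ is generated by the $N$ elements $\xi_S$, so that
$X(C)\subset\P^{N-1}$. If $n\geq4$ and $C^i$ is the stable curve
obtained by forgetting the $i$-th point, then the subring of $R(C)$
where $\lambda_i=0$ is $R(C^i)$, with generators $\xi_S$, $i\notin S$.
\end{lemma}

\begin{proof}
The ring is spanned by tensors of monomials of a common degree $m$. At a
double point the two adjacent monomials have equally many factors of
weight 1 and equally many of weight 0, so we can match their factors.
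The tree has no cycles, hence these matchings split the tensor into $m$
elements $\xi_S$.

Let the $i$-th point lie on $C_v$. If $n_v\geq 4$ then the second claim
follows from \ref{smooth-ring}. If $n_v=3$ then the part of $R(C_v)$
with $\lambda_i=0$ is $\C[\xi_\emptyset,\xi_{\alpha\beta}]$. It has
exactly one monomial for each $m$ and each
$0\leq\lambda_\alpha=\lambda_\beta\leq m$, so this factor can be
dropped. This corresponds to contracting $C_v$.
\end{proof}

In particular, keeping one marked point beyond each special point of
$C_v$ and forgetting the others, we find $R(C_v)$ as a subring of
$R(C)$.

\begin{ex}\label{trees}
For $n=3$ the ring $R(C)=\C[\xi_\emptyset,\xi_{12},\xi_{13},\xi_{23}]$
is a polynomial ring. So if the dual tree $\T$ of $C$ is 3-valent then
$R(C)$ is the semigroup algebra generated by the multidegrees of the
$\xi_S$. Their weights are the 0--1 labelings of the edges with even sum
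at each inner vertex, that is, the vertices of the polytope $\Delta(\T)$
of \cite{bw}. Hence $X(C)=X(\T)$.

We will use the following results of \cite{bw}. The polytope
$\Delta(\T)$ is normal, the lattice point $(2,\dots,2)$ is interior to
$4\Delta(\T)$, and $X(\T)$ is terminal with $K=\cO(-4)$.
\end{ex}

\subsection{A flat family, Fano varieties.}

In view of \ref{smooth-facts}.4, the case of $SL_2$ and genus 0 of
\cite[Prop.~1.6, 1.7 and Sect.~3]{manon} reads as follows.

\begin{thm}[Manon]\label{manon}
There is a sheaf of algebras $\cV=\bigoplus\cV_{m,\lambda}$ on $\Mbar$,
with $m\geq0$ and $\lambda\in\Z^n$, whose graded pieces are vector
bundles. Its fiber $\cV_C$ is $R(C)$ if $C$ is smooth. For any $C$ the
fiber has a multiplicative filtration, compatible with the grading, with
associated graded algebra $R(C)$.
\end{thm}

Thus the dimension of the part of $R(C)$ of degree $m$ and with weights
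$\lambda$ at the marked points does not depend on $C$. By
\ref{generators} the algebra $\cV$ is generated in degree 1. So
$\Proj\cV$ is, locally on $\Mbar$, a flat family of subvarieties of
$\P^{N-1}$, and $X(C)$ is the limit of $\Proj\cV_C$ under a 1-parameter
subgroup of $PGL_N$.

\begin{prop}\label{fano}
The ring $R=R(C)$ has dimension $2n-2$ and rational singularities, and
it is Gorenstein with $\omega_R=R(-4)$. Hence $X(C)$ is a Gorenstein
canonical Fano variety with $K=\cO(-4)$. If $C$ is smooth and $n\geq4$
then $X(C)$ has exactly $N$ singular points, each with a neighborhood
isomorphic to the affine cone over $\Gr(2,n)$.
\end{prop}

\begin{proof}
Let $C$ be smooth, cf.~\cite[Thm.~1.3]{ct}. By (\ref{charts}) and
\ref{smooth-facts}.1 each chart $\xi_S\neq0$ is the affine cone over
$\Gr(2,n)$, with vertex at a coordinate point. This gives the last
claim, and shows that $X(C)$ is Gorenstein with rational singularities.
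As $R$ is factorial, $K$ is a multiple of $\cO(1)$. The Hilbert
polynomial is that of $X(\T)$, and its second coefficient gives
$K=\cO(-4)$. By Kodaira vanishing $R$ is Cohen--Macaulay with
$a$-invariant $-4$, so it has rational singularities.

For arbitrary $C$ it follows that $P$, and hence $R=P^H$, has rational
singularities. So $R$ is a Cohen--Macaulay domain with the Hilbert
series of the Gorenstein ring of \ref{trees}. By
\cite[Thm.~4.4]{stanley} it is Gorenstein, with the same $a$-invariant.
\end{proof}

\section{Symmetries and K-stability.}

{\bf Summary:} The Hecke automorphisms of $R(C)$ form an extension of
$\Z_2^{n-1}$ by a torus. No proper invariant subvariety of $X(C)$ has a
cone with rational singularities. This implies that $X(C)$ is
K-polystable.

\subsection{The group of a model.}

\begin{const}\label{quotient}
Let $R=R(C)$. We get $R^\times$ from $R$ by inverting all $\xi_S$, and
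$P^\times$ from $P$ by inverting all generators of all factors. Every
such generator divides some $\xi_S$, so $R^\times=(P^\times)^H$. Both
rings have a unit in each multidegree, and they have the same part of
multidegree zero,
$$Q(C)=\bigotimes_vQ(C_v).$$
Thus both are Laurent polynomial rings over $Q(C)$. Prime ideals of
$Q(C)$ correspond, with the same height, to multihomogeneous primes of
$R$ which contain no $\xi_S$, and likewise for $P$.

By (\ref{charts}) the field of fractions of $Q(C_v)$ is freely generated
by the cross-ratios $\xi_{13}\xi_{2j}/\xi_{1j}\xi_{23}$, where
$4\leq j\leq n_v$. Hence $\dim Q(C)=n-3-r$.
\end{const}

Hecke automorphisms of $R(C)$ are defined as in the smooth case. They
form an algebraic group, which we denote by $G_C$.

\begin{lemma}\label{group}
Taking the type gives an exact sequence
$$1\to T_C\to G_C\to\Z_2^{n-1}\to 1.$$
For $n\geq 4$ every element of $G_{C^i}$ is the restriction of an
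element of $G_C$.
\end{lemma}

\begin{proof}
If $g_v$ is a Hecke automorphism of $R(C_v)$ of type $B_v$ then
$\bigotimes g_v$ restricts to one of type $B$. This gives surjectivity.

An automorphism of type $\emptyset$ rescales the generators of each
subring $R(C_v)$. The relation
$\xi_{12}\xi_{3j}-\xi_{13}\xi_{2j}+\xi_{1j}\xi_{23}=0$ is the only
linear relation among its three terms, so they are rescaled by the same
constant. Hence the automorphism fixes the cross-ratios and is the
identity on $Q(C)$. Each multihomogeneous piece of $R^\times$ is
generated over $Q(C)$ by a Laurent monomial in the $\xi_S$, so the
automorphism belongs to $T_C$.

The last claim follows, because $\Lambda_{C^i}\subset\Lambda_C$ and so
$T_C$ maps onto $T_{C^i}$.
\end{proof}

\subsection{Invariant subvarieties.}

\begin{prop}\label{no-invariant}
Let $I$ be a $G_C$-invariant prime ideal of $R=R(C)$, different from the
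irrelevant ideal. If $R/I$ has rational singularities then $I=0$.
\end{prop}

\begin{proof}
The ideal is multihomogeneous. It contains no $\xi_S$, since $G_C$
permutes the lines $\C\xi_S$ transitively. Let $\fp\subset Q(C)$ be the
corresponding prime. We use induction on $n$. For $n=3$ we have
$Q(C)=\C$ and there is nothing to prove. Let $n\geq4$ and suppose that
$\fp\neq0$.

\medskip
{\em Step 1: $\fp$ has height one.} The ring $R(C^i)/(I\cap R(C^i))$
consists of the invariants of $\C^*$ in $R/I$, so it has rational
singularities. By \ref{group} and induction, $I\cap R(C^i)=0$. Hence
$Q(C^i)$ embeds in $Q(C)/\fp$. Since $\dim Q(C^i)\geq\dim Q(C)-1$, the
height of $\fp$ is one.

As $P$ is factorial, $I=R\cap fP$ for a multihomogeneous prime element
$f\in P$, which $\fp$ determines up to a scalar. Therefore $f$ is an
eigenvector of each automorphism $\bigotimes g_v$ from the proof of
\ref{group}. Let $k_v$ be the degree of $f$ in the factor $R(C_v)$.

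\medskip
{\em Step 2: all weights of $f$ on $C_v$ equal $k_v/2$, and $4$ divides
$k_v$.} Every special point $\alpha$ of $C_v$ belongs to $B_v$ for some
$B$. Hence $\lambda_\alpha=k_v-\lambda_\alpha$. The sum $n_vk_v/2$ of
these weights is even, so we are done if $n_v$ is odd.

Let $n_v$ be even. Choose marked points $i_1,i_2,i_3$ beyond the first
three special points of $C_v$. On every other component the types
induced by $\{i_1,i_2\}$ and $\{i_1,i_3\}$ are equal, or one of them is
empty. So there are automorphisms $g=\bigotimes g_w$ and
$h=\bigotimes h_w$ of these two types such that $g_w$ and $h_w$ commute
for $w\neq v$, while $g_v,h_v$ are as in \ref{smooth-facts}.2. Then
$gh(f)=(-1)^{k_v/2}hg(f)$. Since $f$ is a common eigenvector, $k_v/2$ is
even.

\medskip
{\em Step 3: a contradiction.} Let $\eta=(4;2,\dots,2)\in\Lambda_C$ and
let $A=\bigoplus_{m\geq0}A_m$, where $A_m=R_{m\eta}$. Then
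$A/(I\cap A)$ is the ring of invariants of $\ker\eta\subset T_C$ in
$R/I$, so it has rational singularities. It has positive dimension,
because the product of all $\xi_S$ lies in $A$ and not in $I$. Hence its
Hilbert series is a rational function of negative degree, and its
Hilbert function agrees with a quasi-polynomial for {\em all} $m\geq0$.

Let $h_v(m)$ be the dimension of the part of $R(C_v)$ of multidegree
$(4m;2m,\dots,2m)$. By Step 2
$$\dim A_m=\prod_vh_v(m),\qquad \dim (I\cap A_m)=\prod_vh_v(m-k_v/4).$$
Take a 3-valent tree $\T$ with $n_v$ leaves, and let $\Theta$ be the
section of $4\Delta(\T)$ on which all weights at the leaves equal 2. By
\ref{manon}, for $m\geq0$ we have $h_v(m)=q_v(m)$, where $q_v$ is the
Ehrhart quasi-polynomial of $\Theta$. It follows that
$\dim(I\cap A_m)$ agrees with a quasi-polynomial for all $m\geq0$.
Taking $m$ large we see that this quasi-polynomial is
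$\prod_vq_v(m-k_v/4)$. At $m=0$ we get
$$\prod_vq_v(-k_v/4)=0.$$
But $q_v(0)=1$. For $j\geq1$ the number $|q_v(-j)|$ counts the lattice
points in the relative interior of $j\Theta$, by Ehrhart--Macdonald
reciprocity, and $(2j,\dots,2j)$ is such a point by \ref{trees}. So no
factor vanishes.
\end{proof}

\subsection{K-polystability.}

Let a reductive group $G$ act on a klt Fano variety $X$ of dimension
$d$. The invariant $\alpha_G(X)$ is the largest $\alpha$ such that
$(X,\frac{\alpha}{m}\mathcal L)$ is log canonical for all $m\geq1$ and
all $G$-invariant linear systems $\mathcal L\subset|-mK_X|$. Tian's
criterion, in the form proved by Zhuang \cite[Cor.~1.3]{zhuang}, says
that $X$ is K-polystable if $\alpha_G(X)>d/(d+1)$.

\begin{thm}\label{polystable}
For every stable $n$-pointed rational curve $C$ we have
$\alpha_{G_C}(X(C))\geq1$. In particular $X(C)$ is K-polystable.
\end{thm}

\begin{proof}
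Put $X=X(C)$, $R=R(C)$ and $Y=\Spec R$. Suppose that a nonzero invariant
subspace of $R_{4m}$ defines a linear system $\mathcal L$ with log
canonical threshold $t<1/m$. Let $\fa\subset R$ be the ideal generated
by this subspace.

The blow-up of the vertex of $Y$ is the total space of $\cO_X(-1)$. Its
zero section has discrepancy 3 by \ref{fano}, and $\fa$ vanishes along
it to order $4m$. So the crepant pull-back of $(Y,\fa^t)$ is locally the
product of $(X,t\mathcal L)$ and of the affine line with the origin
taken with coefficient $4mt-3<1$. Therefore $(Y,\fa^t)$ is log
canonical, it is not klt, and the vertex is not a log canonical center.
Since $t<1$, the same holds for $(Y,tD)$, with the same centers, where
$D$ is the cone over a general member of $\mathcal L$.

The group $G_C$ permutes the finitely many centers. So each of them is
$T_C$-invariant and contains the vertex. Components of intersections of
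centers are centers \cite[Prop.~1.5]{kawamata}. Hence there is a unique
minimal center $W$, and it is $G_C$-invariant. A minimal center of an
affine log canonical pair has rational singularities
\cite[Thm.~7.2]{fg}. As $W$ is neither $Y$ nor the vertex, this
contradicts \ref{no-invariant}.
\end{proof}

\section{Deformations of models.}

{\bf Summary:} We bound the space of first order deformations of $X(C)$,
first for a smooth curve and then one double point at a time. For
$n\geq5$ we conclude that (1) the Hilbert scheme is smooth at $X(C)$,
(2) $X(C)$ is not smoothable, (3) the models fill a connected component
of the K-moduli space.

\subsection{First order deformations, smooth curves.}

Let $R$ be a normal domain and let $U\subset\Spec R$ be open, with
complement of codimension at least 2. The spectral sequence
$\Ext^p_R(\Omega_R,H^q(U,\cO))\Rightarrow E^{p+q}(U)$ gives
$E^0(U)=\Der(R)$ and an exact sequence
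\begin{equation}\label{restriction}
0\to T^1(R)\to E^1(U)\to\Hom_R(\Omega_R,H^1(U,\cO)).
\end{equation}
In our applications $U$ is invariant under a torus and all these spaces
are multigraded. A single subscript 0 denotes the part of degree $m=0$,
with arbitrary weights.

\begin{prop}\label{t1-smooth}
Let $C$ be smooth, $n\geq4$ and $R=R(C)$. Then $\Der(R)_0$ is the Lie
algebra of $T_C$. The part of $T^1(R)_0$ of weight zero has dimension at
most $n-3$. The part of weight $\mu\neq0$ vanishes if $n\geq5$, and also
if $n=4$ and some $\mu_i$ is zero.
\end{prop}

\begin{proof}
Let $L=R[(\xi_\emptyset\xi_{12})^{-1}]$. We first look at the
derivations of $L$ of degree 0 and weight $\mu$, using (\ref{charts}).
If $\mu=0$ then such a derivation multiplies each of the $2n-2$
variables by a constant. So these derivations form a space of dimension
$2n-2$.

Let $\mu\neq0$. The sum of the $\mu_i$ is even, so after renumbering
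$|\mu_3|+|\mu_4|\geq2$. In degree 0 Hecke automorphisms change the signs
of any even set of weights. Thus in proving the proposition we may
assume that $\mu_j\leq0$ for all $j\geq3$, and then
$\sum_{j\geq3}\mu_j\leq-2$. On $L$ the sum $\sum_{j\geq3}\lambda_j$ is
the degree in the polynomial variables $\xi_{1j},\xi_{2j}$, and a
derivation lowers it by at most 1. So $L$ has no derivation of weight
$\mu$, and neither has $R$. Together with \ref{group} this proves the
first claim.

Let $U\subset\Spec R$ be the union of the open sets
$\xi_\emptyset\neq0$ and $\xi_{12}\neq0$. The two elements are distinct
primes of the factorial ring $R$, so $T^1(R)\subset E^1(U)$ by
(\ref{restriction}). Both open sets are isomorphic to
$\Spec\Pi_n[\tau^{\pm1}]$. For $n\geq5$ we have $T^1(\Pi_n)=0$, by a
theorem of Svanes \cite{svanes}, see also \cite{ci}. For $n=4$ the ring
$\Pi_4$ is a quadric cone, and $T^1(\Pi_4)$ is one-dimensional of weight
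$(-1,-1,-1,-1)$. So in all cases of the statement $T^1$ of both open
sets vanishes in multidegree $(0;\mu)$.

By the Mayer--Vietoris sequence, $E^1(U)$ is in this multidegree a
quotient of $\Der(L)/\Der(R)$. The latter is zero for $\mu\neq0$, and
has dimension $(2n-2)-(n+1)=n-3$ for $\mu=0$.
\end{proof}

\subsection{Cutting a curve at a double point.}

\begin{const}\label{cut}
Let $e$ be a double point of $C$. It cuts $C$ into stable curves $C'$
and $C''$, with $n'$ and $n''$ marked points, one of which is $e$. We
denote the three rings by $R$, $R'$, $R''$ and give them the bigrading
$(a,b)=(m-\lambda_e,\lambda_e)$. Each of them is generated in bidegrees
$(1,0)$ and $(0,1)$, and
$$R=\bigoplus_{a,b\geq0}R'_{a,b}\otimes R''_{a,b}.$$
Let $\fq_0$ and $\fq_1$ be the prime ideals of $R$ spanned by the
elements with $b>0$ and with $a>0$, respectively. A suitable Hecke
automorphism exchanges $a$ and $b$, and hence these two ideals. Let
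$U\subset\Spec R$ be the complement of $V(\fq_0)\cup V(\fq_1)$. We
define $\fq'_\epsilon$, $U'$ and $\fq''_\epsilon$, $U''$ in the same
way.

The variety $\Proj R/\fq_0$ is the Segre product $Z'\times Z''$, where
$Z'=\Proj R'/\fq_0'$ and $Z''=\Proj R''/\fq_0''$. If $n'\geq4$ then $Z'$
is the model of a curve, by \ref{generators}. If $n'=3$ then $Z'=\P^1$.
So the number $d'=h^0(K_{Z'}\otimes\cO(4))$ equals 1 for $n'\geq4$ and 3
for $n'=3$. We define $d''$ likewise.
\end{const}

We will use the following remark. If $\fq$ is a prime of height $k$ in a
Cohen--Macaulay ring $R$ and $s\notin\fq$, then $H^k_{\fq+(s)}(R)=0$.
Therefore
\begin{equation}\label{torsion-free}
H^k_\fq(R)\to H^k_\fq(R[s^{-1}])\quad\mbox{is injective.}
\end{equation}

\begin{lemma}\label{local}
In the situation of \ref{cut} the following holds.
\begin{enumerate}
\item The ideals $\fq'_\epsilon$ have height 2, and
$H^1(U',\cO)_{a,b}=0$ if $a,b\geq-1$. The same is true for $C''$.
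\item The ideals $\fq_\epsilon$ have height 3. We have
$H^2(U,\cO)=H^3_{\fq_0}(R)\oplus H^3_{\fq_1}(R)$, and this space is zero
in bidegree $(0,0)$.
\item The localization of $T^1(R)$ at $\fq_\epsilon$ has length one.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C_v$ be the component of $C'$ which contains $e$. Choose two other
special points $\alpha,\beta$ on it and marked points $i,j$ beyond them.
In $R'$ put $s'=\xi_\emptyset\xi_{ij}$, $x'=\xi_{ie}$ and
$y'=\xi_{je}$. Let $P'$ be the ring from \ref{stable-ring} for $C'$. By
(\ref{charts}), $P'[1/s']$ is a polynomial ring in
$\xi_{\alpha e},\xi_{\beta e}\in R(C_v)$ over its subring where
$\lambda_e=0$. The elements $x',y'$ differ from these two variables by
factors of $s'$, which are units of that subring. Taking invariants we
get
$$R'[1/s']=(R'/\fq'_0)[1/s']\otimes\C[x',y'].$$
We do the same for $C''$. With $s=s'\otimes s''$ we obtain
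$$R[1/s]=(R/\fq_0)[1/s]\otimes\C[x'x'',x'y'',y'x'',y'y''].$$
This gives the heights. The last factor is the ring of the 3-dimensional
quadric cone, whose $T^1$ has length one, and this proves (3).

The top local cohomology of $\C[x',y']$, and that of the quadric cone,
lies in degrees $b\leq-2$. By (\ref{torsion-free}) the same is true of
$H^2_{\fq'_0}(R')$ and $H^3_{\fq_0}(R)$. By symmetry $H^2_{\fq'_1}(R')$
and $H^3_{\fq_1}(R)$ lie in degrees $a\leq-2$. Finally,
$\fq'_0+\fq'_1$ and $\fq_0+\fq_1$ are the irrelevant ideals, of depth at
least 4 and 6, respectively. The Mayer--Vietoris sequence gives
$H^1(U',\cO)=H^2_{\fq'_0}(R')\oplus H^2_{\fq'_1}(R')$ and the
decomposition in (2).
\end{proof}

\begin{prop}\label{t1-cut}
In the situation of \ref{cut} the space $T^1(R)_{0,0}$ is a subquotient
of $T^1(R')_{0,0}\oplus T^1(R'')_{0,0}$, compatibly with the weights at
all other edges. Moreover
$$\sum_{a\neq0}\dim T^1(R)_{a,-a}\leq 2d'd''.$$
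\end{prop}

\begin{proof}
Let $H_e=(\C^*)^2$ act on $W=U'\times U''$ by the difference of the two
bidegrees. The quotient map $\pi:W\to U$ is a principal bundle, locally
trivialized by two generators of $R'$ of bidegrees $(1,0)$ and $(0,1)$.
We apply $\Ext(\,\cdot\,,\cO_W)$ to the sequence
$0\to\pi^*\Omega_U\to\Omega_W\to\cO_W^{\oplus2}\to0$ and take
invariants. The result is an exact sequence of multigraded $R$-modules
$$E^1(W)^{H_e}\longrightarrow E^1(U)
\stackrel{\delta}{\longrightarrow}H^2(U,\cO)^{\oplus2}.$$
By the K\"unneth formula, the part of the first term of bidegree
$(a,-a)$ is the sum of
$$E^1(U')_{a,-a}\otimes R''_{a,-a}\quad\mbox{and}\quad
\Der(R')_{a,-a}\otimes H^1(U'',\cO)_{a,-a}$$
and of the two spaces with $C'$ and $C''$ exchanged.

The second space is always zero. Indeed, a derivation of degree 0 is
linear on the generators, so it has $|a|\leq1$, and then \ref{local}.1
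applies. The first space is zero unless $a=0$. For $a=0$ it is
$E^1(U')_{0,0}$. This equals $T^1(R')_{0,0}$ by (\ref{restriction}),
because $H^1(U',\cO)$ vanishes in the bidegrees of the generators.

Now $T^1(R)\subset E^1(U)$. In bidegree $(0,0)$ the map $\delta$ is zero
by \ref{local}.2, which proves the first claim. In bidegree $(a,-a)$
with $a\neq0$ the map $\delta$ is injective, so it remains to bound its
image.

Fix $\fq=\fq_\epsilon$. Put $M=H^3_\fq(R)$ and let $J\subset M^{\oplus2}$
be the image of $T^1(R)$ under the corresponding component of $\delta$.
By (\ref{torsion-free}) the module $J$ embeds in its localization
$J_\fq$, which has length at most one by \ref{local}.3. Hence
$\fq J=0$, and one of the two projections to $M$ is injective on $J$. So
$J$ embeds in
$$\Hom_R(R/\fq,M)=\Ext^3_R(R/\fq,R)=\omega_{R/\fq}(4),$$
where we used $\omega_R=R(-4)$. The degree 0 part of this module is
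$H^0(K_{Z'\times Z''}\otimes\cO(4))$, of dimension $d'd''$. There are
two values of $\epsilon$, whence the bound.
\end{proof}

\begin{cor}\label{bounds}
For $n\geq5$ and $R=R(C)$ we have
$$\dim T^1(R)_0\leq n-3+r+4c,\qquad \dim\Der(R)_0\geq n+1+r+4c.$$
\end{cor}

\begin{proof}
For $r=0$ this is \ref{t1-smooth}. Let $r>0$ and split $T^1(R)_0$ into
weight spaces. As $n\geq5$, the product $d'd''$ equals 3 at the double
point of a cherry and 1 at any other double point. So by \ref{t1-cut}
the weight spaces with nonzero weight at some double point have total
dimension at most $2r+4c$.

Applying the first claim of \ref{t1-cut} repeatedly, we see that the
rest is a subquotient of the sum of those parts of $T^1(R(C_v))_0$ which
have weight zero at the double points of $C_v$. Every component has a
double point. So the part for $C_v$ has dimension at most $n_v-3$, by
\ref{t1-smooth} if $n_v\geq4$, and because $R(C_v)$ is a polynomial ring
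if $n_v=3$. These numbers add up to $n-3-r$, which gives the first
inequality.

The torus $T_C$ gives $1+n+r$ derivations of weight zero. A cherry with
marked points $i,j$ and double point $e$ has the polynomial ring
$\C[\xi_\emptyset,\xi_{ij},\xi_{ie},\xi_{je}]$. The derivations
$$\xi_\emptyset\,\partial/\partial\xi_{ij},\quad
\xi_{ij}\,\partial/\partial\xi_\emptyset,\quad
\xi_{ie}\,\partial/\partial\xi_{je},\quad
\xi_{je}\,\partial/\partial\xi_{ie}$$
preserve $m$ and $\lambda_e$, so they act on $R$. Their weights at $i,j$
are $(\pm1,\pm1)$. This gives $4c$ nonzero derivations with distinct
nonzero weights.
\end{proof}

\subsection{The Hilbert scheme.}

The Picard group of a klt Fano variety has no torsion. So by \ref{fano}
an isomorphism of two models preserves $\cO(1)$, and it comes from an
isomorphism of their rings which preserves the degree.

\begin{lemma}\label{torelli}
Let $n\geq5$.
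\begin{enumerate}
\item If $C_1$, $C_2$ are smooth and $X(C_1)\cong X(C_2)$, then
$C_1\cong C_2$ after renumbering the marked points.
\item A given variety is isomorphic to $X(C)$ for at most countably many
$C\in\Mbar$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \ref{t1-smooth} a graded isomorphism $R(C_1)\to R(C_2)$
conjugates $T_{C_1}$ to $T_{C_2}$. So it maps each $\xi_S$ to a multiple
of some $\xi_{\sigma(S)}$. After composing with a Hecke automorphism we
have $\sigma(\emptyset)=\emptyset$. Then $\sigma$ acts linearly on the
characteristic vectors of the even sets.

The pairs are the nonempty even sets whose vector is not a sum of two
nonzero such vectors. Two pairs are disjoint if and only if the sum of
their vectors is again such a vector. Hence $\sigma$ permutes the pairs
and preserves disjointness. As $n-1\geq4$, any $n-1$ pairwise meeting
pairs have a common element. So $\sigma$ is induced by a permutation of
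$[n]$, and we apply \ref{smooth-facts}.3.

(2) Fix a graded ring $R$ and one of the finitely many labeled dual
trees. An isomorphism $R(C)\cong R$ gives a homomorphism from the torus
$T_C$, which depends only on the tree, to the linear algebraic group of
graded automorphisms of $R$. Such homomorphisms fall into countably many
conjugacy classes. Two curves which give the same class have isomorphic
multigraded rings. Then their subrings $R(C_v)$ are isomorphic too, and
the curves are equal by \ref{smooth-facts}.3.
\end{proof}

\begin{const}\label{component}
Let $\Hilb$ be the Hilbert scheme of $\P^{N-1}$. Let $\cH^\circ$ be the
set of all $PGL_N$-translates of the models of smooth curves, and let
$\cH$ be its closure in $\Hilb$. By \ref{manon} the set $\cH^\circ$ is
the image of a principal $PGL_N$-bundle over $M_{0,n}$. So it is
constructible and irreducible. Also by \ref{manon}, $\cH$ contains every
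$\Proj\cV_C$ and hence every $X(C)$.

If $X\subset\P^{N-1}$ is a klt Fano variety then
$H^2(X,\cO)=H^1(X,\cO(1))=0$. So $\cO(1)$ and its sections extend to any
deformation of $X$. In other words, the map from embedded deformations
of $X$ to abstract ones is smooth.
\end{const}

\begin{thm}\label{hilbert}
Let $n\geq5$. Then $\cH$ is an irreducible component of $\Hilb$, of
dimension $4^{n-1}-4$. For every stable $n$-pointed rational curve $C$
the scheme $\Hilb$ is smooth at $X(C)$, and $\cH$ is its only component
through this point. The Kuranishi space of $X(C)$ is smooth of dimension
$n-3+r+4c$, and $\dim\Aut X(C)=n+r+4c$.
\end{thm}

\begin{proof}
For smooth $C$ the orbit of $X(C)$ has dimension $N^2-1-n$, by
\ref{t1-smooth}. By \ref{torelli}.1 each orbit comes from finitely many
points of $M_{0,n}$. Therefore
$$\dim\cH=(N^2-1-n)+(n-3)=N^2-4.$$
Now let $C$ be arbitrary, let $R=R(C)$, and let $I$ be the homogeneous
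ideal of $X(C)$. Since $R$ is normal, the tangent space of $\Hilb$ at
$X(C)$ is $\Hom(I,R)_0$. We have the exact sequence
$$0\to\Der(R)_0\to\End(R_1)\to\Hom(I,R)_0\to T^1(R)_0\to0.$$
By \ref{bounds} the tangent space has dimension at most
$$N^2-(n+1+r+4c)+(n-3+r+4c)=N^2-4.$$
As $X(C)\in\cH$, the Hilbert scheme is smooth at $X(C)$ and coincides
with $\cH$ near this point. Moreover both inequalities in \ref{bounds}
are equalities. By \ref{component} the Kuranishi space is smooth too.
Its tangent space is that of $\Hilb$ modulo that of the orbit, which is
$T^1(R)_0$.
\end{proof}

\begin{cor}\label{not-smoothable}
For $n\geq5$ no $X(C)$ is smoothable. The general deformation of $X(C)$
is the model of a smooth curve, so it has exactly $2^{n-1}$ singular
points, each of them the vertex of a cone over $\Gr(2,n)$. In particular
this holds for the model of every 3-valent tree with at least five
leaves.
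\end{cor}

\begin{proof}
By \ref{component} and \ref{hilbert}, in any flat proper family the
fibers near $X(C)$ are members of $\cH$. The smooth members form an open
subset of $\cH$. By \ref{fano} it is disjoint from the dense
constructible set $\cH^\circ$, so it is empty.
\end{proof}

\begin{ex}\label{four-leaves}
For $n=4$ the model of a tree is an intersection of two quadrics in
$\P^7$. It is smoothable, and its Hilbert scheme has dimension
$\dim\Gr(2,36)=68$ rather than 60. The method above gives this number as
well: now $d'=d''=3$, so the bound for the tangent space is
$64-14+18=68$. For $n=5$ the model of the tree is a 7-fold in $\P^{15}$.
Its Kuranishi space has dimension 12, and $\dim\cH=252$.
\end{ex}

\subsection{The moduli space.}

We recall the K-moduli theorem, see \cite{lxz} and \cite{xu}.
K-semistability is an open condition. The K-semistable klt Fano
varieties of given dimension and volume form an algebraic stack $\cM$ of
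finite type, which has a projective good moduli space $\phi:\cM\to M$.
Each fiber of $\phi$ contains exactly one K-polystable variety, and all
points of the fiber specialize to it. The map $\phi$ is closed, it sends
disjoint closed sets to disjoint sets, and an open subset of $M$ with
smooth preimage is normal \cite[Thm.~4.16]{alper}. We take the dimension
and the volume to be those of $X(\T)$.

\begin{thm}\label{moduli}
Let $n\geq5$. The map $C\mapsto X(C)$ is an isomorphism of $\Mbar/S_n$
onto a connected component $M_n$ of $M$. The stack $\phi^{-1}(M_n)$ is
smooth and irreducible, and all varieties in it are Gorenstein, terminal
and singular. In particular two stable curves have isomorphic models if
and only if they differ by renumbering the marked points.
\end{thm}

\begin{proof}
{\em The morphism.} The fiber $\Proj\cV_C$ degenerates isotrivially to
$X(C)$. Being Gorenstein and Fano is an open condition, and so is having
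rational singularities \cite{elkik}. By \ref{fano} and \ref{polystable}
the fiber is therefore a K-semistable Gorenstein Fano variety, and its
image in $M$ is $X(C)$. We get a morphism $\Phi:\Mbar\to M$ with
$\Phi(C)=X(C)$. It is $S_n$-invariant. Let $M_n$ be its image, an
irreducible closed set.

\medskip
{\em The image.} Let $\Hilb^K\subset\Hilb$ be the open subscheme of
K-semistable Gorenstein Fano varieties. Every flat deformation of such a
variety is Gorenstein, so by \ref{component} the map $\Hilb^K\to\cM$ is
smooth. By \ref{hilbert} the stack $\cM$ is smooth at each $X(C)$. Every
point of $\phi^{-1}(M_n)$ specializes to some $X(C)$, so $\cM$ is smooth
along $\phi^{-1}(M_n)$.

The set $\cH^\circ$ contains a nonempty open subset of $\Hilb^K$. Its
image in $\cM$ is open and irreducible, so the closure $\cZ$ of this
image is an irreducible component of $\cM$. It lies in
$\phi^{-1}(M_n)$, where $\cM$ is smooth, so it meets no other component.
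Thus $\cZ$ is a connected component of $\cM$. Hence $\phi(\cZ)$ is a
connected component of $M$, with preimage $\cZ$, and it is normal. As it
is contained in the connected set $M_n$, it equals $M_n$.

\medskip
{\em The isomorphism.} The fibers of $\Phi$ are closed and countable, by
\ref{torelli}.2, so they are finite. Hence $\Mbar/S_n\to M_n$ is finite
and surjective, and the image of the boundary is a proper closed subset.
Over its complement the map is bijective by \ref{torelli}.1. A finite
birational morphism onto a normal variety is an isomorphism.

\medskip
{\em The singularities.} Each variety in $\cZ$ specializes to some
$X(C)$. So it is Gorenstein, and it is singular by \ref{not-smoothable}.
Terminal singularities deform to terminal ones \cite[Ch.~VI]{nakayama},
so the non-terminal varieties form a closed subset of $\cZ$. Let
$F\subset\Mbar$ be the preimage under $\Phi$ of its image in $M_n$. Then
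$F$ is closed, and $C\in F$ if and only if $X(C)$ is not terminal.

All charts $\xi_S\neq0$ of $X(C)$ are isomorphic by \ref{group}, and by
(\ref{charts}) they depend only on the dual tree of $C$. So $F$ is a
closed union of strata. The closure of any stratum contains a curve with
3-valent dual tree, and such curves are not in $F$ by \ref{trees}. Hence
$F$ is empty.
\end{proof}

\begin{cor}\label{irreducible}
For $n\geq5$ the models of all 3-valent trees with $n$ leaves lie in one
connected component of $\Hilb^K$, and this component is smooth and
irreducible.
\end{cor}

\begin{proof}
The models lie in the irreducible set $\cH\cap\Hilb^K$. The connected
component which contains it is smooth over $\cZ$. So it is smooth, and
therefore irreducible.
\end{proof}

\appendix

\section{Appendix}

Here we prove \ref{smooth-facts}. The curve $C$ is smooth, $R=R(C)$ and
$z_{ij}=z_i-z_j$.

\subsection{Hecke automorphisms}

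For \ref{smooth-facts}.1 it is enough to treat the type $\{1,2\}$. Using
(\ref{charts}) we define an automorphism $g$ of
$L=R[(\xi_\emptyset\xi_{12})^{-1}]$ by
\begin{equation}\label{hecke}
\xi_\emptyset\leftrightarrow\xi_{12},\qquad
\xi_{1j}\mapsto z_{1j}\xi_{2j},\qquad
\xi_{2j}\mapsto z_{2j}\xi_{1j}\qquad(j\neq1,2).
\end{equation}
The elements $g(\xi_S)$ and $\xi_{S\triangle\{1,2\}}$ have the same
multidegree. We claim that they are proportional.

To check this we may compose $g$ with a rescaling of the $u_j$, so that
$\xi_{1j}\mapsto w_j\xi_{2j}$ and $\xi_{2j}\mapsto\xi_{1j}$, where
$w_j=z_{1j}/z_{2j}$. We compute the determinants in the coordinate
$w=(z-z_1)/(z-z_2)$, in which the marked points are
$0,\infty,w_3,\dots,w_n$.

An element of $L$ of known multidegree is determined by its restriction
to $\tau=1$, $u_1=(1,0)$, $u_2=(0,1)$. There $\xi_\emptyset=\xi_{12}=1$,
$\xi_{1j}=y_j$ and $\xi_{2j}=-x_j$. For $J\subset\{3,\dots,n\}$ the
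restrictions of the generators are, up to nonzero constants,
$$\begin{array}{lll}
|J|=2k:&\xi_J&D_J([0,k-1];[0,k-1]),\\
&\xi_{J\cup\{1,2\}}&D_J([1,k];[0,k-1]),\\[3pt]
|J|=2k-1:&\xi_{J\cup\{1\}}&D_J([1,k-1];[0,k-1]),\\
&\xi_{J\cup\{2\}}&D_J([0,k-1];[0,k-2]).
\end{array}$$
The automorphism acts by $x_j\mapsto-y_j$ and $y_j\mapsto-w_jx_j$. So it
takes $D_J(\mathbf a;\mathbf b)$ to $\pm D_J(\mathbf b+1;\mathbf a)$.
Shifting both intervals by one multiplies $D_J$ by $\prod_{j\in J}w_j$.
Hence, up to constants, the first two lines are exchanged, and so are
the last two. This proves the claim.

\subsection{A commutator, cross-ratios}

Let $g$ be given by (\ref{hecke}), and let $h$ be given by the same
formulas with the indices 2 and 3 exchanged. We apply $g$ and $h$ to the
Pl\"ucker relation. For $j\geq4$ we get
\begin{align}
\xi_\emptyset\,g(\xi_{3j})&=
z_{13}z_{2j}\,\xi_{23}\xi_{1j}-z_{1j}z_{23}\,\xi_{13}\xi_{2j},
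\label{quadric}\\
\xi_\emptyset\,h(\xi_{2j})&=
-z_{12}z_{3j}\,\xi_{23}\xi_{1j}+z_{1j}z_{23}\,\xi_{12}\xi_{3j}.\notag
\end{align}
The right-hand sides add up to zero, by the Pl\"ucker relations for the
$\xi$'s and for the $z$'s. So $g(\xi_{3j})=-h(\xi_{2j})$. Now
(\ref{hecke}) gives the following table, in which $\chi$ is the ratio of
the two rows above it.
$$\begin{array}{c|ccccc}
&\xi_\emptyset&\xi_{12}&\xi_{13}&\xi_{23}&\xi_{1j}\\ \hline
gh&z_{13}\xi_{23}&-z_{12}z_{23}\xi_{13}&\xi_{12}&z_{23}\xi_\emptyset&
z_{1j}g(\xi_{3j})\\
hg&-z_{12}\xi_{23}&\xi_{13}&z_{13}z_{23}\xi_{12}&z_{23}\xi_\emptyset&
z_{1j}h(\xi_{2j})\\
\chi&-z_{13}/z_{12}&-z_{12}z_{23}&1/(z_{13}z_{23})&1&-1
\end{array}$$
The automorphism $(hg)^{-1}gh$ has type $\emptyset$. By \ref{group},
whose proof does not use \ref{smooth-facts}.2, it lies in $T_C$. So
$\chi$ is a character of $\Lambda_C$. For distinct $j,l\geq4$ we get
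$$\chi(\xi_{jl})=
\frac{\chi(\xi_{1j})\chi(\xi_{1l})\chi(\xi_{23})}
{\chi(\xi_{12})\chi(\xi_{13})}=-\frac{z_{13}}{z_{12}}
=\chi(\xi_\emptyset).$$
For even $n$ the element
$\xi_{23}\xi_{14}\cdot(\xi_{56}/\xi_\emptyset)\cdots
(\xi_{n-1,n}/\xi_\emptyset)$ has multidegree $(2;1,\dots,1)$, and $\chi$
takes the value $-1$ on it. This proves \ref{smooth-facts}.2.

A multigraded isomorphism between the rings of two smooth curves
rescales the generators. By the Pl\"ucker relation it rescales
$\xi_{23}\xi_{1j}$ and $\xi_{13}\xi_{2j}$ by the same constant. The
left-hand side of (\ref{quadric}) is a nonzero multiple of
$\xi_\emptyset\xi_{\{1,2,3,j\}}$. Hence the two curves have the same
cross-ratios $z_{13}z_{2j}/z_{1j}z_{23}$ for all $j\geq4$. This proves
\ref{smooth-facts}.3.

\subsection{Nagata invariants and conformal blocks}

The statement \ref{smooth-facts}.4 is known, see \cite{bauer},
\cite{mukai}, \cite{sx} and \cite{manon}. We match it with our
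coordinates.

Let $(s,t)\in\G_a^2$ act on $\C[x_1,y_1,\dots,x_n,y_n]$ by
$y_i\mapsto y_i+(s+tz_i)x_i$, fixing the $x_i$. Let $\cN$ be the ring of
invariants. By \cite[Thm.~1.1 and 1.2]{ct}, for distinct $z_i$ it is
generated by the $N$ determinants
$$F_I=D_I([0,k];[0,k-1]),\qquad |I|=2k+1.$$
(The cases $n=3,4$ follow from $n=5$ by taking the elements which do not
involve the additional points.) We grade $\cN$ by $m=\deg_x-\deg_y$ and
by the degrees $\lambda_i$ in $u_i$. The correspondence
$\xi_S\leftrightarrow F_{S\triangle\{n\}}$ then respects the
multigradings, up to replacing $\lambda_n$ by $m-\lambda_n$.

We may assume that $z_n=0$. A multihomogeneous relation among the $F_I$
can be tested on $u_n=(1,0)$. One among the $\xi_S$ can be tested on
$\tau=1$, $u_n=(0,1)$. On the first of these slices we substitute
$y_j\mapsto z_jy_j$ for $j<n$. Let $J\subset[n-1]$. If $|J|=2k$ then
both $F_{J\cup\{n\}}$ and $\xi_J$ become nonzero multiples of
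$D_J([0,k-1];[0,k-1])$. If $|J|=2k-1$ then both $F_J$ and
$\xi_{J\cup\{n\}}$ become nonzero multiples of $D_J([0,k-1];[1,k-1])$.
Thus $R\cong\cN$.

The algebra $V$ of conformal blocks is the Cox ring of the stack of rank
2 bundles $\mathcal E$ on $C$ with trivial determinant and with lines
$\ell_i\subset\mathcal E_{z_i}$, see \cite{manon}. It is positively
graded by the level. A Hecke modification at $z_n$ identifies this stack
with the one for determinant $\cO(1)$. In the latter the bundle
$\cO\oplus\cO(1)$ gives the open substack
$[(\P^1)^n/(\G_a^2\rtimes\C^*)]$, whose complement has codimension 2.
Hence $V\cong\cN$, and so $V$ can be generated by $N$ elements.

On the other hand, restriction to the trivial bundle embeds $V$ in
$\Pi_n[\tau]$, with the level as the degree in $\tau$. For $|S|=2k$ the
determinant of the complex
$R\Hom(\mathcal E,\cO(k-1))\to\bigoplus_{i\in S}\ell_i^*$ is a section
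of level one, and it restricts to $\xi_S$. These $N$ linearly
independent elements of level one are part of a minimal system of
generators, so they generate $V$. Thus $V=R$ as multigraded algebras.

\end{document}
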